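# A short proof of Hadwiger's conjecture for ℓ-link graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia and Wood proved Hadwiger's conjecture for the ℓ-link graph of a multigraph G under any one of five conditions on ℓ and G. We give a short elementary proof of a stronger statement: for every ℓ ≥ 2 and every G, the ℓ-link graph contains a subdivision of the complete graph whose order is its chromatic number. Unlike the earlier proof, ours does not depend on the four-colour theorem.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. Two parallel edges form a cycle. We write χ for chromatic number, Δ for maximum degree, d for degeneracy, and η for the order of a largest complete minor.

An *arc* of G is a walk $v_0,e_1,v_1,\dots,e_\ell,v_\ell$ in which consecutive edges are different. It is an *ℓ-arc* if its length is ℓ. An *ℓ-link* is an ℓ-arc identified with its reverse. The *ℓ-link graph* $\mathbb L_\ell(G)$ has the ℓ-links as vertices. Two of them are adjacent if they are the initial and final segments of an (ℓ+1)-arc. So one moves to a neighbour by appending an edge at one end and deleting the edge at the other end.

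Edge multiplicities in $\mathbb L_\ell(G)$ play no role here, and we ignore them. Then $\mathbb L_0(G)$ is G, and $\mathbb L_1(G)$ is its line graph.

### Previous results

Hadwiger's conjecture [5] asserts that η(H) ≥ χ(H) for every graph H. Robertson, Seymour and Thomas [10] proved it when χ(H) ≤ 6, using the four-colour theorem. Reed and Seymour [9] proved it for line graphs of multigraphs. A counterexample to the general conjecture has recently been announced [8]. For link graphs, the best result I know is the following.

**Theorem A** (Jia and Wood [7, Theorem 1.5]; see also [6]). *Hadwiger's conjecture holds for $\mathbb L_\ell(G)$ in each of these cases:*

1. *ℓ ≥ 1 and G is biconnected;*
2. *ℓ ≥ 2 is even;*
3. *$d(G)\ge3$ and $\ell>2\log_{1.5}\frac{\Delta(G)-2}{d(G)-2}+3$;*
4. *$\Delta(G)\ge3$ and $\ell>2\log_{1.5}(\Delta(G)-2)-3.83$;*
5. *$\Delta(G)\le5$.*

I know of no proof other than theirs. It uses a connectivity theory for link graphs, a recursive structure of "almost standard partitions", a recolouring algorithm, and three constructions of minors. The five cases are then treated by several separate arguments, each of which relies on [10].

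### What is new

**Theorem 1.** *Let ℓ ≥ 2, let G be any graph, and let $H=\mathbb L_\ell(G)$. If H contains no subdivision of $K_{t+1}$, then H is t-colourable. In particular, η(H) ≥ χ(H).*

This removes all five conditions for ℓ ≥ 2, and so settles the odd cases not covered in [7]. It also replaces minors by subdivisions, which is the conclusion of Hajós' conjecture. That conclusion fails for ℓ ≤ 1, because Catlin's counterexample [1] is the line graph of a 5-cycle with every edge tripled.

Theorem 1 gives Theorem A for every ℓ ≥ 2. The instances of Theorem A with ℓ ≤ 1 are older results, which are not reproved in [7] or here. The case ℓ = 1 is the Reed–Seymour theorem. The value ℓ = 0 is permitted only in (4) and (5). There it forces Δ(G) ≤ 5, so χ(G) ≤ 6 and [10] applies.

The proof of Theorem 1 uses neither [9] nor [10], and no lemma from [7]. It quotes only two elementary textbook theorems.

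* **Dirac [2].** For t ≤ 3, a graph with no subdivision of $K_{t+1}$ is t-colourable.
* **Shannon [11].** A graph of maximum degree at most 2t has a proper edge-colouring with 3t colours.

The plan is as follows. If H has no subdivision of $K_{t+1}$, then at most 2t edges at any vertex of G can begin an ℓ-arc from that vertex. This lets us colour links according to their middles with 3t colours, so that each link sees at most two colours on its neighbours. One recolouring step then reduces 3t colours to t.

Two ideas come from [7]: colouring a link by its middle, and building complete minors by sliding links ("shunting", after Tutte). The main new device is to orient G first. The orientation makes the disjointness of the resulting paths immediate. Lemma 2 is an explicit instance of the set-system method for local colourings of Erdős, Füredi, Hajnal, Komjáth, Rödl and Seress [3]; compare also Harner and Entringer [4].

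## 2. Three lemmas

**Lemma 2.** *Let t ≥ 4. Suppose a graph has a proper colouring with 3t colours in which the neighbours of each vertex use at most two colours. Then it is t-colourable.*

*Proof.* Put weights on $[t]=\{1,\dots,t\}$ in 3t ways, using the t cyclic shifts of each of
$$(1,0,0,0,0,\dots,0),\qquad(1,1,1,0,0,\dots,0),\qquad(2,1,1,1,0,\dots,0).$$
A *majority* for a weighting is a set carrying more than half of the total weight. Any two majorities for one weighting intersect. The total weight is odd, so exactly one of a set and its complement is a majority.

In the three cases, the majorities of least size are a single point, three pairs forming a triangle, and three pairs forming a star. They determine the weighting. Hence different weightings have different families of majorities.

Identify the 3t colours with these weightings. For each pair of distinct colours i, j, we can therefore fix a partition $[t]=S_{ij}\sqcup S_{ji}$ in which $S_{ij}$ is a majority for i and $S_{ji}$ is a majority for j.

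If a vertex has colour i and its neighbours have colours j and k, possibly equal, give it a new colour from the nonempty set $S_{ij}\cap S_{ik}$. Colour isolated vertices arbitrarily. Adjacent vertices with old colours i and j get new colours from the disjoint sets $S_{ij}$ and $S_{ji}$. ∎

Now fix G and ℓ ≥ 2, and let $H=\mathbb L_\ell(G)$. For an edge e with an end v, let r(v,e) be the supremum of the lengths of arcs that begin with v, e. Call e *long at v* if r(v,e) ≥ ℓ, and *short at v* otherwise.

**Lemma 3.** *If more than 2t edges are long at a vertex v, then H contains a subdivision of $K_{t+1}$.*

*Proof.* Choose a maximal family of edge-disjoint cycles in G, and orient each of them cyclically. The remaining edges form a spanning forest. Orient its tree containing v away from v, and its other trees arbitrarily.

Every edge entering v lies on a chosen cycle. That cycle also has an edge leaving v, which is long at v. So at least half of the edges long at v leave v. Choose t+1 of these outgoing edges.

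Each chosen edge e begins a directed walk $W_e$ of length ℓ from v. If e lies on a chosen cycle, go round that cycle repeatedly. Otherwise, follow an ℓ-arc beginning with v, e for as long as it uses forest edges. This part is a path directed away from v. If it has fewer than ℓ edges, it ends on a chosen cycle, and we continue round that cycle.

A directed walk is an arc, and its reverse is not directed. So the $W_e$ are t+1 distinct vertices of H.

For distinct chosen edges e and f, the reverse of $W_e$ followed by $W_f$ is a 2ℓ-arc. Its successive segments of length ℓ form a walk $P_{ef}$ in H from $W_e$ to $W_f$.

Take an internal vertex of $P_{ef}$ and read it as a walk in G, from either end. It runs first against the orientation and then with it, and the two edges at the unique switch are e and f. So this vertex determines the pair {e,f}, and it is not any $W_g$.

Thus the walks $P_{ef}$, one for each unordered pair, have disjoint interiors that avoid all the $W_g$. Shortening each walk to a path gives the subdivision. ∎

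**Lemma 4.** *Suppose a link in a component C of H has consecutive terms e, v, f, where e and f are both short at v. Then C is bipartite.*

*Proof.* A move to a neighbouring link could destroy this occurrence of e, v, f only by producing an ℓ-arc that begins with v, e or with v, f. No such arc exists. So every link in C contains e, v, f.

An arc beginning with v, e or with v, f repeats no vertex. Otherwise it would close a cycle at its first repetition, and could go round that cycle forever. Hence v occurs exactly once in each link of C.

The number of edges of the link on the e-side of v is therefore well defined. It changes by exactly one at each move, so its parity is a proper 2-colouring of C. ∎

## 3. Proof of Theorem 1

By Dirac's theorem we may assume t ≥ 4. By Lemma 3,

$$\text{at most } 2t \text{ edges are long at each vertex of } G. \tag{$*$}$$

Let C be a component of H. We show that C is t-colourable, and may assume it is not bipartite.

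The *middle* of a link $L=v_0,e_1,\dots,e_\ell,v_\ell$ is $v_m$ if ℓ = 2m, and $e_{m+1}$ if ℓ = 2m+1. In the first case, every neighbour of L has middle $v_{m-1}$ or $v_{m+1}$. In the second, every neighbour has middle $e_m$ or $e_{m+2}$. These are terms of L because ℓ ≥ 2.

It therefore suffices to colour the vertices of G (for even ℓ) or its edges (for odd ℓ) with 3t colours, so that consecutive ones in each link of C have different colours. Giving each link the colour of its middle then satisfies the hypothesis of Lemma 2.

**Even ℓ.** In a subgraph of G with minimum degree greater than 2t, every arc can be extended. All its edges would be long at both ends, contrary to (∗). So G is 2t-degenerate, and has a proper vertex-colouring with 2t+1 ≤ 3t colours.

**Odd ℓ.** For an edge e with ends u and v, put
$$h(e)=\min\{r(u,e),\,r(v,e)\}.$$
By (∗), the edges with h(e) ≥ ℓ form a graph of maximum degree at most 2t. Colour them properly with 3t colours, by Shannon's theorem.

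Colour the remaining edges greedily in non-increasing order of h. When the turn of e comes, name its ends u and v so that h(e) = r(v,e) < ℓ.

* Every other edge f at u satisfies h(f) ≤ r(u,f) ≤ r(v,e) − 1, so it is still uncoloured.
* By Lemma 4, every edge consecutive with e at v in a link of C is long at v. By (∗), there are at most 2t such edges.

So at most 2t of the 3t colours are forbidden for e, and the colouring can be completed. ∎

## 4. The two auxiliary theorems of Jia and Wood

Jia and Wood deduce Theorem A from a chromatic bound and a minor bound, both of independent interest. Neither was needed above. We show that both also have short proofs by the same methods.

### The chromatic bound

Write $\chi_\ell=\chi(\mathbb L_\ell(G))$. The bounds in [7, Theorem 1.1] follow by iterating
$$\chi_\ell\le\min\{q,\ \lfloor 2q/3\rfloor+1\},\qquad q=\chi_{\ell-2},\quad \ell\ge2,$$
and using $\chi_0\le\Delta+1$ and Shannon's bound $\chi_1\le 3\Delta/2$.

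To prove this inequality, take a proper q-colouring of $\mathbb L_{\ell-2}(G)$. Give each ℓ-link the colour of its central (ℓ−2)-link. This colouring is proper, and each link sees at most two colours on its neighbours. If q ≤ 3, we are done. If q = 4, recolour each vertex of the fourth colour with one of the first three. If q ≥ 5, apply Lemma 2 with $t=\lfloor2q/3\rfloor+1$.

### The minor bound

**Proposition 5.** *If ℓ ≥ 1 and G is a connected simple graph with a cycle, then $\mathbb L_\ell(G)$ contains a subdivision of G.*

*Proof.* Take a connected spanning subgraph U with exactly one cycle. Orient U so that every vertex has out-degree one. Let $W_v$ be the directed walk of length ℓ from v. These are distinct links, and $W_u$ is adjacent to $W_v$ whenever uv is an edge of U.

For an edge e = uv outside U, consider the arc formed by the reverse of $W_u$, then e, then $W_v$. Its segments of length ℓ form a walk from $W_u$ to $W_v$. Each internal vertex of this walk contains e and no other edge outside U. So these walks have disjoint interiors that avoid all the links $W_x$. Shorten them to paths. ∎

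**Corollary 6** ([7, Theorem 1.3]). *If ℓ ≥ 1 and $\mathbb L_\ell(G)$ has an edge, then $\eta(\mathbb L_\ell(G))\ge\max\{\eta(G),d(G)\}$.*

*Proof.* The lower bound 2 is immediate. If η(G) ≥ 3, apply Proposition 5 to the underlying simple graph of a component with a $K_{\eta(G)}$ minor.

Now suppose d = d(G) ≥ 3. For ℓ = 1, take d edges at one vertex; they form a clique. For ℓ ≥ 2, take an (ℓ−1)-arc P in a subgraph of minimum degree d. Choose d−1 ℓ-arcs that begin with P and d−1 that end with P. Each arc of the first kind is adjacent to each arc of the second.

These arcs give distinct links. Adjacent links have different middles. Two arcs of the same kind are not reverses of each other, since this would force $e_m=e_{m+1}$ if ℓ = 2m, or $v_m=v_{m+1}$ if ℓ = 2m+1. We thus have a $K_{d-1,d-1}$ subgraph, and contracting a matching of d−2 of its edges gives $K_d$. ∎
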